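\documentclass[12pt]{amsart}
\usepackage{geometry, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\leq{\leqslant} \def\geq{\geqslant}
\begin{document}

\title{$L^1$ means of exponential sums over divisors and smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an exponential sum with arbitrary coefficients, whose frequencies are positive divisors of $N$, has $L^1$ norm $\gg (\log 2N)^{-1/2}$ times its $L^2$ norm. This is best possible. For the Liouville and M\"obius functions summed over the $X^{\eta}$-smooth integers up to $X$, a set of positive density, it gives the lower bound $\gg_{\eta} X^{1/2 - \eta/2}$.

We also show that for small $\eta$ no sum over these integers can concentrate on a set of measure $X^{-\varepsilon}$. As a consequence, its twists by Dirichlet characters of modulus about $X^{\varepsilon}$ have, on average, an $L^1$ norm of exactly the order of the $L^2$ norm. The proofs rest on the identity $\log n = \sum_{d | n} \Lambda(d)$ and on positivity, and use no $L$-functions.
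\end{abstract}

\maketitle

\section{Introduction}

By Cauchy--Schwarz and Parseval, every exponential sum satisfies
\begin{equation} \label{eq:norm}
\int_{0}^{1} \Big | \sum_{n \leq X} a(n) e(n \alpha) \Big | d \alpha \leq \Big ( \sum_{n \leq X} |a(n)|^2 \Big )^{1/2}.
\end{equation}
When $a(n)$ has multiplicative rather than additive structure one expects \eqref{eq:norm} to be nearly sharp. For $a(n) = \lambda(n)$ and $a(n) = \mu(n)$, Pandey and Radziwi\l\l~\cite{PR1} proved the lower bound $X^{1/4 - \varepsilon}$, against an expected $\sqrt{X}$. For $\lambda$, Li, Sun and Wang~\cite{LSW} removed the $\varepsilon$, and Krause, Li, Sun and Wang~\cite{KLSW} reached $X^{1/3 - \varepsilon}$ along a sequence of $X$.

An older line of work, begun by Balog and Ruzsa~\cite{BalogRuzsa1}, deduces lower bounds from the support of $a(n)$ alone. It covers sequences supported on the squarefree integers~\cite{BalogRuzsa1, Konyagin} or on the primes~\cite{EJLT}, and in both cases loses a fixed power of $X$ against \eqref{eq:norm}. For squarefree integers such a loss cannot be avoided, since $a(n) = \mu^2(n)$ gives a norm of order $X^{1/3}$~\cite{BalogRuzsa2}.

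Our aim is to exhibit a multiplicative condition on the support which forces \eqref{eq:norm} to be nearly sharp, whatever the coefficients. The relevant quantity is the least common multiple of the frequencies.

\begin{theorem} \label{thm:main}
For every integer $N \geq 1$ and all complex numbers $a(n)$,
\[
\int_{0}^{1} \Big | \sum_{n | N} a(n) e(n \alpha) \Big | d \alpha \gg \frac{1}{\sqrt{\log 2N}} \Big ( \sum_{n | N} |a(n)|^2 \Big )^{1/2},
\]
with an absolute implied constant.
\end{theorem}

The factor $\sqrt{\log 2N}$ cannot be replaced by a function of smaller order. Indeed, a modulated Fej\'er kernel with frequencies in $[1,y]$ has $L^1$ norm $1$ and $L^2$ norm $\asymp \sqrt{y}$, while $N = \operatorname{lcm}(1, \ldots, y)$ satisfies $\log N \sim y$.

Write $P(n)$ for the largest prime factor of $n$, with $P(1) = 1$. Theorem \ref{thm:main} has the following consequence for smooth numbers.

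\begin{theorem} \label{thm:smooth}
Let $2 \leq y \leq X$. For all complex numbers $a(n)$,
\[
\int_{0}^{1} \Big | \sum_{\substack{n \leq X \\ P(n) \leq y}} a(n) e(n \alpha) \Big | d \alpha \gg \frac{1}{\sqrt{\pi(y) \log X}} \Big ( \sum_{\substack{n \leq X \\ P(n) \leq y}} |a(n)|^2 \Big )^{1/2}.
\]
In particular, if $a$ is the Liouville or the M\"obius function and $0 < \eta < 1$, then
\[
\int_{0}^{1} \Big | \sum_{\substack{n \leq X \\ P(n) \leq X^{\eta}}} a(n) e(n \alpha) \Big | d \alpha \gg_{\eta} X^{1/2 - \eta/2}.
\]
\end{theorem}

For $y = X^{\eta}$ the first inequality is sharp up to a constant depending on $\eta$, by the same example. The usual way of proving such a bound is to estimate a higher moment and apply H\"older's inequality. That is not available here: the support has positive density, so for $a(n) = 1$ and $p > 2$ the $L^p$ norm exceeds the $L^2$ norm by a factor $\gg_{\eta} X^{1/2 - 1/p}$. Nonetheless, large values can carry only a small share of the $L^2$ norm.

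\begin{theorem} \label{thm:mass}
For every $\varepsilon \in (0,1)$ there is an $\eta > 0$ such that the following holds for all large $X$. Suppose that $\log N \leq X^{\eta}$, and let
\begin{equation} \label{eq:F}
F(\alpha) = \sum_{\substack{n | N \\ n \leq X}} a(n) e(n \alpha)
\end{equation}
with arbitrary complex $a(n)$. Then, for every measurable $E \subset [0,1]$ of measure at most $X^{-\varepsilon}$,
\[
\int_{E} |F(\alpha)|^2 d \alpha \leq \varepsilon \int_{0}^{1} |F(\alpha)|^2 d \alpha.
\]
\end{theorem}

This applies to every sum over the $X^{\eta/2}$-smooth integers up to $X$. No structure is assumed of $E$. Theorem \ref{thm:mass} allows us to remove the loss in Theorem \ref{thm:main} altogether, at the price of a short average over Dirichlet characters.

\begin{theorem} \label{thm:twist}
For every $\varepsilon \in (0,1)$ there is an $\eta > 0$ such that the following holds for all large $X$. Suppose that $\log N \leq X^{\eta}$ and $Q \geq X^{\varepsilon}$, and let $\mathcal{Q}$ be the set of primes in $(Q, 2Q]$. Then, for all complex $a(n)$,
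\[
\frac{1}{|\mathcal{Q}|} \sum_{q \in \mathcal{Q}} \frac{1}{q - 1} \sum_{\chi \bmod q} \int_{0}^{1} \Big | \sum_{\substack{n | N \\ n \leq X}} a(n) \chi(n) e(n \alpha) \Big | d \alpha \geq \Big ( \frac{1}{\sqrt{2}} - \varepsilon \Big ) \Big ( \sum_{\substack{n | N \\ n \leq X}} |a(n)|^2 \Big )^{1/2}.
\]
\end{theorem}

In view of \eqref{eq:norm} this determines the order of magnitude of the left-hand side. For $\lambda \chi$ and $\mu \chi$ summed over the $X^{\eta/2}$-smooth integers the order is $\sqrt{X}$, with constants depending on $\eta$.

We do not improve the known bounds for the Liouville and M\"obius sums over \emph{all} integers $n \leq X$, and no argument that applies to arbitrary coefficients could. What we obtain for complete sums is the following. Fix $k \geq 2$, and let $\nu(n)$ count the prime factors of $n$ that exceed $X^{1/k}$, so that $\nu(n) < k$ for $n \leq X$. The average of $z^{\nu(n)}$ over the $k$-th roots of unity $z$ is the indicator function of the $X^{1/k}$-smooth integers. Hence, whenever $|a(n)| = 1$ for all $n$, Theorem \ref{thm:smooth} gives
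\[
\max_{z^k = 1} \int_{0}^{1} \Big | \sum_{n \leq X} a(n) z^{\nu(n)} e(n \alpha) \Big | d \alpha \gg_{k} X^{1/2 - 1/(2k)}.
\]
The example $a(n) = 1$ shows that in general one cannot take $z = 1$.

Theorem \ref{thm:main} can also be read as a sum--product statement. Let $A \subset [2, X]$ be a non-empty set of integers whose exponential sum has $L^1$ norm $\Delta$. Then the product of the elements of $A$ has $\gg |A| / (\Delta^2 \log X)$ distinct prime factors.

Let us place these results in context. For frequencies composed of $r$ primes, Chang's $L^4$ inequality~\cite{Chang} bounds the ratio of the $L^2$ and $L^1$ norms by $C^r$. When the frequencies are at most $X$, Theorem \ref{thm:main} gives $O(\sqrt{r \log X})$. Sets of positive density in $[1,X]$ for which this ratio is always at most a power of $\log X$ are known to exist by random selection, see Talagrand~\cite{Talagrand}. Theorem \ref{thm:smooth} provides explicit sets, with a small power of $X$ in place of the logarithm. Moments of order larger than two over smooth numbers are studied in~\cite{Harper, MS}, and multiplicative functions with very small $L^1$ norm are classified in~\cite{PR2, BK}.

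Our proof combines two known ideas. The first, from Gallagher's larger sieve~\cite{Gallagher}, is that $\sum_{d | h} \Lambda(d)$, restricted to any set of $d$, is at most $\log |h|$. The second, from the proof of the sharp Khinchin--Kahane inequality by Lata\l a and Oleszkiewicz~\cite{LO}, is to compare a function with its modulus under a positive operator. Here the operator multiplies the $h$-th Fourier coefficient by $\log \gcd(h, N)$. On divisors of $N$ this multiplier equals $\log h$, which is as large as possible. A local average of the modulus has lower frequencies, yet by positivity the quadratic form of the operator does not decrease. Only the frequency $h = 0$ can make up the difference, and its coefficient is essentially the $L^1$ norm. Finally, the fourth moment identity behind Theorem \ref{thm:twist} is a version modulo $q$ of the one for random multiplicative functions (see~\cite{BNR}). The plan of first spreading out the mass and then using limited independence appears in work of Indyk~\cite{Indyk}.

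\subsection{Notation}
We put $e(x) := e^{2 \pi i x}$ and $\log^{+} x := \max(0, \log x)$. Divisors are positive, $\Lambda$ is the von Mangoldt function, and $(h, N)$ is the greatest common divisor, so that $(0, N) = N$. For functions on $\mathbb{R} / \mathbb{Z}$ we write $\| \cdot \|_{p}$ for the $L^p$ norm, $\langle \cdot, \cdot \rangle$ for the inner product and $\widehat{G}(h)$ for the Fourier coefficients. The measure of $E$ is $|E|$. We define
\[
T_{d} G(\alpha) := \frac{1}{d} \sum_{b \bmod d} G \Big ( \alpha + \frac{b}{d} \Big ) \ , \quad \Omega := \sum_{d | N} \Lambda(d) T_{d}.
\]
Both operators preserve non-negativity. They multiply $\widehat{G}(h)$ by $\mathbf{1}_{d | h}$ and by $\log (h, N)$ respectively. For a trigonometric polynomial $G$ we let $G_{\chi}(\alpha) := \sum_{n} \widehat{G}(n) \chi(n) e(n \alpha)$, and $\mathbb{E}$ denotes the average over $q \in \mathcal{Q}$ and $\chi \bmod q$ that appears in Theorem \ref{thm:twist}.

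\section{Proof of Theorems \ref{thm:main}, \ref{thm:smooth}, \ref{thm:mass} and \ref{thm:twist}}

The theorems follow from three propositions. The first gives Theorem \ref{thm:main} when the frequencies are all of about the same size.

\begin{proposition} \label{prop:A}
Let $G(\alpha) = \sum_{n | N} b(n) e(n \alpha)$ and let $H > 0$. Then
\[
\sum_{n | N} |b(n)|^2 \log \frac{n}{H} \leq \Big ( 1 + 2 \log^{+} \frac{N}{H} \Big ) \| G \|_{1} \Big ( \| G \|_{1} + \frac{\| G' \|_{1}}{2 \pi H} \Big ).
\]
\end{proposition}

The second applies the same idea to the large values of $G$ only.

\begin{proposition} \label{prop:B}
Let $1 \leq H < M \leq M'$, let $J \geq 1$ be an integer, and let $R \geq \max(1, \log N)$. Suppose that the frequencies of $G$ are divisors of $N$ lying in $[M, M']$, and that $\| G \|_{2} = 1$. Then, for every measurable $E \subset [0,1]$,
\[
\int_{E} |G|^2 \ll \Big ( \frac{1 + \log (M' / M) + J^{-1/2} \log H}{\log (M / H)} \Big )^{2} + R^{2J} |E| + \frac{M'}{H} R^{J} |E|^{1/2},
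\]
with an absolute implied constant.
\end{proposition}

The third makes no assumption on the factorization of the frequencies.

\begin{proposition} \label{prop:C}
Let $Q, Y \geq 2$ and let $B$ be a trigonometric polynomial with frequencies in $[-Y, Y]$. Then
\begin{align*}
\mathbb{E} \| B_{\chi} \|_{2}^{2} & = \| B \|_{2}^{2} - |\widehat{B}(0)|^2 + O \Big ( \frac{\log Y}{Q} \| B \|_{2}^{2} \Big ), \\
\mathbb{E} \| B_{\chi} \|_{4}^{4} & \leq 2 \| B \|_{2}^{4} + O \Big ( \frac{\log Y}{Q} \| B \|_{4}^{4} \Big ).
\end{align*}
\end{proposition}

To combine frequencies of different sizes without loss we use a classical inequality of Hardy and Littlewood (compare~\cite[Chapter 5]{Duren}), whose proof we recall. For $F(\alpha) = \sum_{n \geq 0} a(n) e(n \alpha)$, an integer $j \geq 0$ and $t > 0$, put
\[
F_{j,t}(\alpha) := \sum_{n \geq 0} a(n) (n t)^{j} e^{-nt} e(n \alpha),
\]
with the convention $0^0 = 1$.

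\begin{lemma} \label{le:HL}
Let $F$ be a trigonometric polynomial with non-negative frequencies. Then, for $j = 1, 2$,
\[
\int_{0}^{\infty} \| F_{j,t} \|_{1}^{2} \, \frac{dt}{t} \ll \| F \|_{1}^{2}.
\]
\end{lemma}

\begin{proof}
By the Riesz factorization theorem $F = UV$, where $U$ and $V$ lie in the Hardy space $H^2$ and $\| U \|_{2}^{2} = \| V \|_{2}^{2} = \| F \|_{1}$. The binomial theorem gives $F_{j,t} = \sum_{i} \binom{j}{i} U_{i,t} V_{j-i,t}$, and so
\[
\| F_{j,t} \|_{1}^{2} \ll \sum_{0 \leq i \leq j} \| U_{i,t} \|_{2}^{2} \| V_{j-i,t} \|_{2}^{2}.
\]
By Parseval, $\| U_{i,t} \|_{2} \ll \| U \|_{2}$ for $0 \leq i \leq 2$, and $\int_{0}^{\infty} \| U_{i,t} \|_{2}^{2} \, dt / t \ll \| U \|_{2}^{2}$ for $i = 1, 2$. The same holds for $V$. In each term one of $i$ and $j - i$ is positive, and the lemma follows.
\end{proof}

We can now deduce the theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
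Let $F(\alpha) = \sum_{n | N} a(n) e(n \alpha)$. Apply Proposition \ref{prop:A} with $G = F_{1,t}$ and $H = 1 / (2t)$. Since $G' = (2 \pi i / t) F_{2,t}$, we obtain for every $t > 0$
\begin{align*}
\sum_{n | N} |a(n)|^2 (nt)^2 e^{-2nt} & \log (2nt) \\ & \leq \big ( 1 + 2 \log^{+} (2Nt) \big ) \| F_{1,t} \|_{1} \big ( \| F_{1,t} \|_{1} + 2 \| F_{2,t} \|_{1} \big ).
\end{align*}
We integrate over $t > 0$ against $dt / t$. For every $n \geq 1$,
\[
\int_{0}^{\infty} (nt)^2 e^{-2nt} \log (2nt) \frac{dt}{t} = \frac{\Gamma'(2)}{4} = \frac{1 - \gamma}{4} > 0,
\]
where $\gamma$ is Euler's constant. Thus the left-hand side integrates to $\tfrac14 (1 - \gamma) \| F \|_{2}^{2}$.

On the right-hand side, the range $t \leq 1$ contributes $\ll \| F \|_{1}^{2} \log 2N$ by Lemma \ref{le:HL}. For $t > 1$ the bound $|a(n)| \leq \| F \|_{1}$ gives $\| F_{j,t} \|_{1} \ll e^{-t/2} \| F \|_{1}$, so this range also contributes $\ll \| F \|_{1}^{2} \log 2N$. Therefore $\| F \|_{2}^{2} \ll \| F \|_{1}^{2} \log 2N$.
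\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $N$ be the least common multiple of the $y$-smooth integers up to $X$. It is a product of $\pi(y)$ prime powers, each at most $X$, so $\log N \leq \pi(y) \log X$. Theorem \ref{thm:main} gives the first claim.

For the second we may assume that $X$ is large. With $y = X^{\eta}$ we have $\pi(y) \log X \ll_{\eta} X^{\eta}$. By Dickman's theorem the number of $y$-smooth integers up to $X$ is asymptotic to $\rho(1/\eta) X$, with $\rho(1/\eta) > 0$. Writing $\mu^2(n) = \sum_{d^2 | n} \mu(d)$ and using dominated convergence in $d$, we see that a proportion $6 / \pi^2 + o(1)$ of them are squarefree. So in both cases the sum of $|a(n)|^2$ is $\gg_{\eta} X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Let $k \geq 8 / \varepsilon$ be an integer to be chosen, and put $\eta = \varepsilon / (8 k^2)$. Write $F = F_{0} + F_{1} + \cdots + F_{k}$, where $F_{0}$ contains the frequencies $n \leq X^{\varepsilon/2}$ and, for $i \geq 1$, $F_{i}$ contains the remaining frequencies in $(X^{(i-1)/k}, X^{i/k}]$. By Cauchy--Schwarz,
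\[
\int_{E} |F_{0}|^2 \leq |E| X^{\varepsilon/2} \| F_{0} \|_{2}^{2} \leq X^{-\varepsilon/2} \| F \|_{2}^{2}.
\]
For $i \geq 1$ with $F_{i} \neq 0$ we apply Proposition \ref{prop:B} to $F_{i} / \| F_{i} \|_{2}$, with
\[
M = \max ( X^{(i-1)/k}, X^{\varepsilon/2} ), \quad M' = M X^{1/k}, \quad H = M X^{-\varepsilon/8}, \quad J = k^2, \quad R = X^{\eta}.
\]
Then $R^{J} = X^{\varepsilon/8}$ and $M' / H \leq X^{\varepsilon/4}$, so the last two terms in Proposition \ref{prop:B} are at most $X^{-\varepsilon/8}$. For $X$ large in terms of $\varepsilon$ and $k$ it follows that
\[
\int_{E} |F_{i}|^2 \ll \frac{\| F_{i} \|_{2}^{2}}{\varepsilon^2 k^2}.
\]
The $F_{i}$ are orthogonal, and therefore
\[
\int_{E} |F|^2 \leq (k + 1) \sum_{i = 0}^{k} \int_{E} |F_{i}|^2 \ll \Big ( k X^{-\varepsilon/2} + \frac{1}{\varepsilon^2 k} \Big ) \| F \|_{2}^{2}.
\]
It remains to take $k = \lceil C \varepsilon^{-3} \rceil$ with a large absolute constant $C$.
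\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Let $F$ be as in \eqref{eq:F}, normalized so that $\| F \|_{2} = 1$. Fix a small $\delta \in (0, \varepsilon)$, and take the $\eta$ given by Theorem \ref{thm:mass} with $\delta$ in place of $\varepsilon$. The set $E = \{ |F| > X^{\delta/2} \}$ has measure at most $X^{-\delta}$, so $\| F \mathbf{1}_{E} \|_{2} \leq \sqrt{\delta}$.

Let $K$ be a de la Vall\'ee Poussin kernel with frequencies in $[-4X, 4X]$, such that $\| K \|_{1} \leq 3$, $0 \leq \widehat{K} \leq 1$, and $\widehat{K} = 1$ on $[-X, X]$. Put $B = K * (F \mathbf{1}_{E^{c}})$. Then $F - B = K * (F \mathbf{1}_{E})$ and $\widehat{F}(0) = 0$, whence
\[
\| F - B \|_{2} \leq \sqrt{\delta}, \quad |\widehat{B}(0)| \leq \sqrt{\delta}, \quad \| B \|_{2} \leq 1, \quad \| B \|_{4}^{4} \leq \| B \|_{\infty}^{2} \leq 9 X^{\delta}.
\]
Since $Q \geq X^{\varepsilon}$, Proposition \ref{prop:C} shows that for large $X$
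\[
\mathbb{E} \| B_{\chi} \|_{2}^{2} \geq 1 - O(\sqrt{\delta}) \ , \quad \mathbb{E} \| B_{\chi} \|_{4}^{4} \leq 2 + \delta.
\]
By H\"older's inequality in the variables $q$, $\chi$ and $\alpha$,
\[
\mathbb{E} \| B_{\chi} \|_{1} \geq \frac{( \mathbb{E} \| B_{\chi} \|_{2}^{2} )^{3/2}}{( \mathbb{E} \| B_{\chi} \|_{4}^{4} )^{1/2}} \geq \frac{1}{\sqrt{2}} - O(\sqrt{\delta}).
\]
Finally $\| F_{\chi} - B_{\chi} \|_{1} \leq \| F - B \|_{2} \leq \sqrt{\delta}$ for every $\chi$. The theorem follows on taking $\delta$ to be a small multiple of $\varepsilon^2$.
\end{proof}

\section{Proof of Proposition \ref{prop:A}}

We shall replace $|G|$ by a function that varies on the scale $1/H$. Put
\[
\kappa := 2 \pi H \ , \quad u(\theta) := \sqrt{\kappa} \, e^{-\kappa |\theta|},
\]
so that $\int_{\mathbb{R}} u^2 = 1$, $\int_{\mathbb{R}} u = 2 / \sqrt{\kappa}$, and $|u'| = \kappa u$ away from the origin. For a trigonometric polynomial $G$ define the $1$-periodic function
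\[
W[G](\alpha) := \Big ( \int_{\mathbb{R}} u(\theta)^2 |G(\alpha + \theta)|^2 d \theta \Big )^{1/2}.
\]
For each $\alpha$ the map $G \mapsto W[G](\alpha)$ is a norm, and $W$ commutes with translations. The next lemma collects the other properties that we need.

\begin{lemma} \label{le:W}
Let $G$ be a trigonometric polynomial and $W = W[G]$. Then,
\begin{enumerate}
\item $\| W \|_{2} = \| G \|_{2}$;
\item $W(\alpha + t) \leq e^{\kappa |t|} W(\alpha)$ for all real $\alpha$ and $t$. In particular $W$ is Lipschitz and $\| W' \|_{2} \leq \kappa \| G \|_{2}$;
\item $W[T_{d} G] \leq T_{d} W$ for all $d \geq 1$, and $W[\Omega G] \leq \Omega W$;
\item $\| W \|_{1}^{2} \leq 2 \| G \|_{1} ( \| G \|_{1} + \kappa^{-1} \| G' \|_{1} )$;
\item $|G|^2 \leq W^2 + \kappa^{-1} W \cdot W[G']$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Fubini's theorem. Part (2) follows from $u(\theta - t) \leq e^{\kappa |t|} u(\theta)$, which also gives $|W'| \leq \kappa W$ almost everywhere. Part (3) is the triangle inequality, because $T_{d}$ and $\Omega$ are non-negative combinations of translations.

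For the last two parts fix $\alpha$ and let $\varphi(\theta) = u(\theta) G(\alpha + \theta)$. This function is absolutely continuous and tends to zero at $\pm \infty$, so $\sup |\varphi| \leq \tfrac12 \int |\varphi'|$. Hence
\begin{align*}
W(\alpha)^2 & \leq \frac12 \int_{\mathbb{R}} |\varphi'| \cdot \int_{\mathbb{R}} |\varphi| \\ & \leq \frac12 \int_{\mathbb{R}} u(\theta) \big ( \kappa |G| + |G'| \big ) (\alpha + \theta) d \theta \cdot \int_{\mathbb{R}} u(\theta) |G(\alpha + \theta)| d \theta.
\end{align*}
We take square roots, integrate over $\alpha$ and apply Cauchy--Schwarz. This gives
\[
\| W \|_{1}^{2} \leq \frac12 \cdot \frac{4}{\kappa} \big ( \kappa \| G \|_{1} + \| G' \|_{1} \big ) \| G \|_{1},
\]
which is (4). Applying the same bound for the supremum to $|\varphi|^2$, we find
\[
\kappa |G(\alpha)|^2 = |\varphi(0)|^2 \leq \int_{\mathbb{R}} |\varphi| |\varphi'| \leq W(\alpha) \big ( \kappa W(\alpha) + W[G'](\alpha) \big ),
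\]
which is (5).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
Let $W = W[G]$. By parts (1) and (3) of Lemma \ref{le:W},
\[
\| T_{d} G \|_{2}^{2} = \| W[T_{d} G] \|_{2}^{2} \leq \| T_{d} W \|_{2}^{2}.
\]
Multiply by $\Lambda(d)$, sum over $d | N$ and apply Parseval. Every frequency $n$ of $G$ satisfies $(n, N) = n$, so we get
\[
\sum_{n | N} |b(n)|^2 \log n \leq \sum_{h \in \mathbb{Z}} |\widehat{W}(h)|^2 \log (h, N).
\]
We subtract $\| G \|_{2}^{2} \log H = \| W \|_{2}^{2} \log H$ from both sides. Since $\widehat{W}(0) = \| W \|_{1}$, and $(h, N) \leq |h|$ for $h \neq 0$, this yields
\begin{equation} \label{eq:key}
\sum_{n | N} |b(n)|^2 \log \frac{n}{H} \leq \| W \|_{1}^{2} \log \frac{N}{H} + \sum_{h \neq 0} |\widehat{W}(h)|^2 \log \frac{|h|}{H}.
\end{equation}
By part (2) of the lemma, $\sum_{h} h^2 |\widehat{W}(h)|^2 \leq H^2 \| W \|_{2}^{2}$. Using $\log x \leq (x^2 - 1)/2$, we see that the last sum in \eqref{eq:key} is at most
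\[
\frac12 \Big ( \| W \|_{2}^{2} - \sum_{h \neq 0} |\widehat{W}(h)|^2 \Big ) = \frac12 \| W \|_{1}^{2}.
\]
Thus the left-hand side of \eqref{eq:key} is at most $( \tfrac12 + \log^{+} (N/H) ) \| W \|_{1}^{2}$, and part (4) of the lemma completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:B}}

We keep the notation of the previous section, and write $W = W[G]$ and $x_{+} = \max(x, 0)$. Note that $\| W \|_{2} = 1$. We first bound the large values of $W$.

\begin{lemma} \label{le:tail}
Under the hypotheses of Proposition \ref{prop:B},
\[
\| (W - R^{J})_{+} \|_{2} \leq \frac{3 + \log (M'/M) + J^{-1/2} \log H}{\log (M/H)}.
\]
\end{lemma}

\begin{proof}
The operator $\Omega$ multiplies the $n$-th coefficient of $G$ by $\log n$. Hence $\Omega G = (\log M) G + G^{*}$ with $\| G^{*} \|_{2} \leq \log (M'/M)$. By the triangle inequality and Lemma \ref{le:W}(3) we have, at every point,
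\begin{equation} \label{eq:sub}
(\log M) W \leq \Omega W + W[G^{*}].
\end{equation}

The $J$ functions $\min(W, R^{j+1}) - \min(W, R^{j})$ with $0 \leq j < J$ are non-negative, and their sum is at most $W$. So the sum of their squares is at most $W^2$, and one of them has $L^2$ norm at most $J^{-1/2}$. For that $j$ put
\[
s := R^{j} \ , \quad U := (W - s)_{+} \ , \quad V := (W - Rs)_{+}.
\]
Then $W = \min(W, s) + U$ and $\| U \|_{2} \leq \| V \|_{2} + J^{-1/2}$. Moreover $W > Rs$ wherever $V > 0$, and so
\begin{equation} \label{eq:meanV}
\| V \|_{1} \leq \frac{\langle W, V \rangle}{Rs} \leq \frac{\| V \|_{2}}{Rs}.
\end{equation}

We multiply \eqref{eq:sub} by $V$ and integrate. As $W \geq V \geq 0$, this gives
\begin{equation} \label{eq:tested}
(\log M) \| V \|_{2}^{2} \leq \langle \Omega \min(W, s), V \rangle + \langle \Omega U, V \rangle + \| V \|_{2} \log \frac{M'}{M}.
\end{equation}
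By positivity $\Omega \min(W, s) \leq s \log N \leq Rs$. So by \eqref{eq:meanV} the first term on the right is at most $\| V \|_{2}$.

We expand the second term by Parseval. The frequency $h = 0$ contributes $\| U \|_{1} \| V \|_{1} \log N$, which is at most $\| V \|_{2}$ by \eqref{eq:meanV}, because $\| U \|_{1} \leq 1 \leq s$. For $h \neq 0$ we have
\[
0 \leq \log (h, N) \leq \log |h| \leq \log H + \frac{|h|}{H}.
\]
Also $U$ is Lipschitz, with $\| U' \|_{2} \leq \| W' \|_{2} \leq 2 \pi H$. By Cauchy--Schwarz the non-zero frequencies therefore contribute at most
\[
\Big ( \| U \|_{2} \log H + \frac{\| U' \|_{2}}{2 \pi H} \Big ) \| V \|_{2} \leq \big ( \| V \|_{2} \log H + J^{-1/2} \log H + 1 \big ) \| V \|_{2}.
\]
Inserting these bounds into \eqref{eq:tested} we arrive at
\[
\| V \|_{2}^{2} \log \frac{M}{H} \leq \Big ( 3 + \log \frac{M'}{M} + J^{-1/2} \log H \Big ) \| V \|_{2}.
\]
Since $Rs \leq R^{J}$ we have $(W - R^{J})_{+} \leq V$, and the lemma follows.
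\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
Let $\sigma = 6 R^{J}$. We split $E$ according to whether $W > \sigma$ or $W \leq \sigma$.

If $W(\beta) > \sigma$ and $|\theta| \leq 1/\kappa$, then $W(\beta - \theta) > \sigma / e > 2 R^{J}$ by Lemma \ref{le:W}(2). Opening the definition of $W$ and substituting $\beta = \alpha + \theta$, we deduce that
\[
\int_{W > 2 R^{J}} W(\alpha)^2 d \alpha \geq \int_{|\theta| \leq 1/\kappa} u(\theta)^2 d \theta \int_{W > \sigma} |G(\beta)|^2 d \beta = (1 - e^{-2}) \int_{W > \sigma} |G|^2.
\]
The left-hand side is at most $4 \| (W - R^{J})_{+} \|_{2}^{2}$. By Lemma \ref{le:tail} this accounts for the first term in the proposition.

On the rest of $E$ we use Lemma \ref{le:W}(5), together with $\| W[G'] \|_{2} = \| G' \|_{2} \leq 2 \pi M'$. We get
\[
\int_{E \cap \{ W \leq \sigma \}} |G|^2 \leq \sigma^2 |E| + \frac{\sigma}{\kappa} |E|^{1/2} \| W[G'] \|_{2} \leq \sigma^2 |E| + \frac{M'}{H} \sigma |E|^{1/2},
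\]
which accounts for the other two terms.
\end{proof}

\section{Proof of Proposition \ref{prop:C}}

A non-zero integer $h$ with $|h| \leq 2Y$ has at most $\log (2Y) / \log Q$ prime factors in $\mathcal{Q}$, while $|\mathcal{Q}| \gg Q / \log Q$. Thus
\begin{equation} \label{eq:few}
\frac{1}{|\mathcal{Q}|} \sum_{q \in \mathcal{Q}} \mathbf{1}_{q | h} \ll \frac{\log Y}{Q} \qquad (0 < |h| \leq 2Y).
\end{equation}
Write $b(n) = \widehat{B}(n)$. For $\chi \bmod q$ we have $\| B_{\chi} \|_{2}^{2} = \sum_{q \nmid n} |b(n)|^2$, so the first claim follows from \eqref{eq:few}.

For the second claim fix $q \in \mathcal{Q}$. By orthogonality,
\[
\frac{1}{q - 1} \sum_{\chi \bmod q} \| B_{\chi} \|_{4}^{4} = \sum_{\substack{n_1 + n_2 = n_3 + n_4 \\ n_1 n_2 \equiv n_3 n_4 \not\equiv 0 \bmod q}} b(n_1) b(n_2) \overline{b(n_3) b(n_4)}.
\]
When $n_1 + n_2 = n_3 + n_4$ we have
\[
n_1 n_2 - n_3 n_4 = - (n_1 - n_3)(n_1 - n_4).
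\]
As $q$ is prime, $n_1 n_2 \equiv n_3 n_4$ holds exactly when $n_1 \equiv n_3$ or $n_1 \equiv n_4 \pmod{q}$. Let $B^{(r)}$ be the part of $B$ with frequencies congruent to $r$ modulo $q$. By inclusion--exclusion the sum above equals
\[
\int_{0}^{1} \Big ( 2 \Big ( \sum_{r \not\equiv 0} |B^{(r)}|^2 \Big )^{2} - \sum_{r \not\equiv 0} |B^{(r)}|^4 \Big ) d \alpha \leq 2 \int_{0}^{1} \Big ( \sum_{r \bmod q} |B^{(r)}|^2 \Big )^{2} d \alpha.
\]
Now $\sum_{r \bmod q} |B^{(r)}|^2 = T_{q} (|B|^2)$. If $c(h)$ denotes the $h$-th Fourier coefficient of $|B|^2$, the right-hand side is therefore $2 \sum_{q | h} |c(h)|^2$. We have $c(0) = \| B \|_{2}^{2}$ and $\sum_{h} |c(h)|^2 = \| B \|_{4}^{4}$, and $c(h) = 0$ for $|h| > 2Y$. Averaging over $q \in \mathcal{Q}$ and using \eqref{eq:few} gives the second claim. \qed

\end{document}
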